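\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ut}{\tilde u}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T_{\alpha^*}}

\title[Critical gKdV near the soliton: a short proof]{Blow up for the critical gKdV equation near the soliton: a short proof by $L^2$ estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Martel, Merle and Rapha\"el classified the solutions of the mass critical equation $u_t+(u_{xx}+u^5)_x=0$ which start $H^1$ close to the soliton and decay on the right. Such a solution moves away from the solitons, or converges locally to one of them, or blows up at the rate $\|u_x(t)\|_{L^2}\sim C/(T-t)$. The last behavior is stable, and it occurs at nonpositive energy unless the solution is a soliton.

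We give a short and self-contained proof of these results, including the sharp asymptotics of the blow up residue, for a larger class of data. The energy--virial functionals of the original argument are replaced by quadratic functionals at the $L^2$ level. They show that the radiation near the soliton is integrable in rescaled time, so that no refined modulation equation is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
This paper concerns real solutions of the quintic Korteweg--de Vries equation
\begin{equation}\label{kdv}
u_t+(u_{xx}+u^5)_x=0,\qquad u(0)=u_0\in H^1(\RR).
\end{equation}
We use the Cauchy theory of Kato \cite{Kato} and Kenig, Ponce and Vega \cite{KPV} in the following form. There is a maximal solution $u\in C([0,T),H^1)$, and $\|u_x(t)\|_{L^2}\to\infty$ as $t\to T$ if $T<\infty$. On compact subintervals of $[0,T)$, the solution depends continuously on $u_0\in H^1$, and Schwartz data give Schwartz solutions. The quantities
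\[
M(u)=\int u^2,\qquad E(u)=\frac12\int u_x^2-\frac16\int u^6
\]
do not depend on time, and we write $E_0=E(u_0)$.

The function $Q(x)=3^{1/4}\cosh^{-1/2}(2x)$ satisfies $Q''+Q^5=Q$ and $E(Q)=0$. Its rescaled translates
\[
Q_{\la_0,x_0}(x)=\la_0^{-1/2}Q\big((x-x_0)/\la_0\big),\qquad \la_0>0,\ x_0\in\RR,
\]
are called solitons. They generate travelling waves and all have the same mass. By Weinstein's sharp Gagliardo--Nirenberg inequality and its equality case \cite{W},
\begin{equation}\label{var}
v\in H^1,\quad M(v)=M(Q),\quad E(v)\le0\quad\Longrightarrow\quad v\text{ or }-v\text{ is a soliton}.
\end{equation}

\subsection{Blow up near the soliton}
Using the Liouville theorem of \cite{MM1}, Merle \cite{Merle} proved that negative energy solutions of mass slightly above $M(Q)$ blow up in finite or infinite time. Martel and Merle identified $Q$ as the blow up profile \cite{MM2}, and showed that the blow up time is finite if the data decay on the right \cite{MM3}. The exact rate, its stability and the classification of the nearby dynamics are due to Martel, Merle and Rapha\"el \cite{MMR1}.

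Much later work rests on \cite{MMR1}: the minimal mass dynamics \cite{MMR2}, the threshold manifold \cite{MMNR}, and the recent proof of scattering in the exit regime \cite{ZLL}. Without decay on the right other rates occur; see \cite{MMR3}, and \cite{MP} for a recent account. The method of \cite{MMR1} has also been adapted to other equations \cite{Lan,CLY,BGMY}. We know of no other proof of the classification than the original one.

\subsection{Statement of the results}
For $0<\alpha_0\ll\alpha^*\ll1$, set
\begin{gather*}
\cT=\Big\{v\in H^1:\ \inf_{\la_0>0,\,x_0\in\RR}\|v-Q_{\la_0,x_0}\|_{L^2}<\alpha^*\Big\},\\
\mathcal B=\Big\{Q+\e_0:\ \|\e_0\|_{H^1}<\alpha_0,\ \int_{y>0}y^3\e_0^2<\alpha_0\Big\}.
\end{gather*}
The class $\mathcal A$ of \cite{MMR1} is defined by $\|\e_0\|_{H^1}<\alpha_0$ and $\int_{y>0}y^{10}\e_0^2<1$. For such data, H\"older's inequality gives $\int_{y>0}y^3\e_0^2\le\alpha_0^{7/5}$. Hence $\mathcal A\subset\mathcal B$, and the next two statements contain Theorems 1.1 and 1.2 of \cite{MMR1}. In both, $\alpha^*$ is a small universal constant and $\alpha_0$ is small enough in terms of $\alpha^*$.

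\begin{theorem}[Blow up near the soliton]\label{th1}
Let $u_0\in\mathcal B$.

\noindent{\rm (i) Nonpositive energy.} If $E_0\le0$ and $u_0$ is not a soliton, then
\begin{equation}\label{BU}
T<\infty\quad\text{and}\quad u(t)\in\cT\ \text{ for all }t\in[0,T).
\end{equation}

\noindent{\rm (ii) Asymptotics.} If \eqref{BU} holds, there are $\ell_0>0$, functions $\la(t)$, $x(t)$ and a nonzero $u^*\in H^1$ such that, as $t\to T$,
\begin{gather}
\|u_x(t)\|_{L^2}\sim\frac{\|Q'\|_{L^2}}{\ell_0(T-t)},\qquad \la(t)\sim\ell_0(T-t),\qquad x(t)\sim\frac1{\ell_0^2(T-t)},\label{rates}\\
u(t)-Q_{\la(t),x(t)}\to u^*\quad\text{in }L^2.\label{conv}
\end{gather}
Moreover,
\begin{equation}\label{tail}
\int_{x>R}(u^*)^2\sim\frac{\|Q\|_{L^1}^2}{8\ell_0R^2}\quad\text{as }R\to+\infty .
\end{equation}

\noindent{\rm (iii) Stability.} The data for which \eqref{BU} holds form an open subset of $\mathcal B$ for the $H^1$ topology.
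\end{theorem}

\begin{theorem}[Rigidity of the dynamics]\label{th2}
For $u_0\in\mathcal B$, exactly one of the following holds.

\noindent{\rm (Exit)} $u(t^*)\notin\cT$ for some $t^*\in(0,T)$.

\noindent{\rm (Blow up)} The solution satisfies \eqref{BU}, and hence \eqref{rates}--\eqref{tail}.

\noindent{\rm (Soliton)} $T=\infty$, the solution stays in $\cT$, and there are $\la_\infty=1+O(\alpha_0^{1/4})$ and $x(t)\sim t/\la_\infty^2$ such that
\[
\la_\infty^{1/2}u\big(t,\la_\infty\cdot+x(t)\big)\to Q\quad\text{in }H^1_{\rm loc}\text{ as }t\to+\infty.
\]
\end{theorem}

\noindent{\bf Comments on the results}

\smallskip
\noindent{\it 1. What is simplified.} The theorems are those of \cite{MMR1}, and the point of this paper is their proof. The following parts of the original argument are no longer needed:
\begin{itemize}
\item the truncation of the blow up profile;
\item the nonlinear $H^1$ functionals, and the virial coercivity theorem of \cite{MM1} behind them;
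\item the three refined modulation laws and their correctors;
\item the separate bootstrap arguments for the three regimes;
\item concentration compactness, and the compactness lemma at zero energy;
\item the $H^1$ monotonicity theory behind the soliton used for \eqref{tail}.
\end{itemize}
In exchange we use one linear estimate, Proposition \ref{lin}, proved in the appendix. No result of \cite{MMR1} is assumed. Apart from elementary facts, we quote only the Cauchy theory, \eqref{var}, and a textbook theorem on semigroups.

\smallskip
\noindent{\it 2. Shape of the residue.} The proof of \eqref{tail} also identifies the tail:
\begin{equation}\label{shelf}
R^{3/2}u^*(Rx)\to\frac{\|Q\|_{L^1}}{2\sqrt{\ell_0}}\,x^{-3/2}\quad\text{in }L^2(1,\infty)\text{ as }R\to+\infty .
\end{equation}

\smallskip
\noindent{\it 3. Stability of (Exit).} By Lemma \ref{exit}, this regime is characterized by a strict inequality at a single time, so it is open as well.

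\medskip
\noindent{\bf Notation.} We write $(f,g)=\int fg$, $y_+=\max(y,0)$, and
\[
V=5Q^4,\qquad Lf=-f''+f-Vf,\qquad Af=(Lf)',\qquad \Lambda f=\tfrac12f+yf'.
\]
For $k\in\mathbb Z$, $\cH^k$ is the Hilbert space with norm $\|f\|_k=\|e^{y/8}f\|_{H^k}$. The notation $f\lesssim g$ means $f\le Cg$. In Sections \ref{s2}--\ref{s4}, $C$ is independent of $\alpha^*$, $\alpha_0$ and $u$. In Sections \ref{s5} and \ref{s6}, it may depend on $u$.

\subsection{Strategy of the proof}\quad

\noindent\emph{(i) Decomposition (Section \ref{s2}).} In rescaled variables $(s,y)$ the solution is written $Q+bP+\e$, and formally $\la_s/\la=-b$, $b_s=-2b^2$. The profile $P$, the computation of the coefficient $2$, and the idea that $b/\la^2$ selects the regime are taken from \cite{MMR1}. Although $P\notin L^2$, we do not truncate it, because we only need $\e$ to be small in $L^2$ on unit intervals.

\smallskip
\noindent\emph{(ii) Lyapunov functionals (Section \ref{s3}).} Kato's weighted $L^2$ identity \cite{Kato} controls $\e$ up to errors located on the soliton. These are absorbed by a quadratic form built from the linearized flow in the exponentially weighted space of Pego and Weinstein \cite{PW}. Mizumachi and Tzvetkov \cite{MT} combined these two tools at the $L^2$ level for the KdV equation. Closest to our setting, Zhang, Liu and Li \cite[Section 7]{ZLL} use the Pego--Weinstein weight, a cut-off on the right and the same definition of $b$ to derive $b_s\approx-2b^2$ for $L^2$ solutions of \eqref{kdv} of mass exactly $M(Q)$. We claim no novelty for the linear estimate. In our case radiation arrives from the right, and the weights \eqref{weights} are designed to control it.

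\smallskip
\noindent\emph{(iii) Rigidity (Section \ref{s4}).} We use four functionals $\cF_0,\dots,\cF_3$, with weights growing like $1,y,y^2,y^3$. The dissipation of each one controls the previous one. As in the $r^p$ method of Dafermos and Rodnianski \cite{DR}, this turns decay in space into decay in time. (Polynomial weights on the right are already central in \cite{MM3,MMR1}.) The main observation is that the local norm of $\e$ itself, and not only its square, is then integrable in $s$. The crude modulation equations therefore show that $b/\la^2$ has a limit $\ell_0\ge0$ unless the solution exits.

\smallskip
\noindent\emph{(iv) End of the proof of Theorem \ref{th1} (Sections \ref{s5} and \ref{s6}).} If $E_0\le0$ and $\ell_0=0$, the decay rate is so fast that the radiation has no mass. In \eqref{tail}, the upper bound comes from the local conservation law for $u^2$, and the lower bound from the one for $u$. Computing the shelf behind a soliton from the conservation of $\int u$ is a classical idea of formal perturbation theory \cite{KN}.

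\section{Linearized flow and decomposition close to the soliton}\label{s2}

\subsection{Structure of the linearized operator}
Direct computation gives
\[
LQ^3=-8Q^3,\quad LQ'=0,\quad L\Lambda Q=-2Q,\quad (Q,\Lambda Q)=0,\quad \int\Lambda Q=-\frac12\int Q .
\]
The essential spectrum of $L$ is $[1,\infty)$, $Q^3$ is positive and $Q'$ vanishes once. By Sturm--Liouville theory, $\ker L=\RR Q'$ and
\begin{equation}\label{coer}
(Lf,f)\gtrsim\|f\|_{H^1}^2\quad\text{if }(f,Q^3)=(f,Q')=0 .
\end{equation}
The next lemma comes from \cite{MMR1}. We include its short proof.

\begin{lemma}[The profile $P$]
There is a smooth bounded function $P$ with $AP=\Lambda Q$, $(P,Q')=0$, $P(+\infty)=0$ and $P^{(k)}=O(e^{-3|y|/4})$ for each $k\ge1$. It satisfies
\begin{equation}\label{flux}
p:=(P,Q)=\tfrac1{16}\|Q\|_{L^1}^2,\qquad (P,\Lambda Q)+10(Q^3P^2,Q')=-2p .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho(y)=-\int_y^\infty\Lambda Q$. The function $\rho-L\rho=\rho''+V\rho$ and its derivatives are $O(e^{-3|y|/4})$. It is orthogonal to $Q'$, since $(\rho,Q')=-(\Lambda Q,Q)=0$. Hence it equals $L\tilde P$ for some $\tilde P$ with the same decay. Take $P=\rho+\tilde P$, corrected by a multiple of $Q'$. Then $LP=\rho$ and $P(-\infty)=\rho(-\infty)=\frac12\int Q$. Therefore
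\[
2p=-(LP,\Lambda Q)=-(\rho,\rho')=\tfrac12P(-\infty)^2,
\]
and
\[
(P,\Lambda Q)=\big(P,-P'''+P'-(VP)'\big)=-\tfrac12P(-\infty)^2-\tfrac12\int V'P^2.\qedhere
\]
\end{proof}

\subsection{Decay of the linearized flow}
The operator $A$ is nilpotent on the subspace $N=\operatorname{span}(Q',\Lambda Q,P)$ of $\cH^0$. All other modes decay.

\begin{proposition}[Linear decay]\label{lin}
The equation $f_s=Af$ defines a strongly continuous semigroup $e^{sA}$ on each $\cH^k$. There are $c>0$ and a bounded projection $\Pi$ on $\cH^0$, with kernel $N$ and commuting with $e^{sA}$, such that for $s>0$
\[
\|\Pi e^{sA}f\|_0\lesssim e^{-cs}\|f\|_0,\qquad \|\Pi e^{sA}f\|_0\lesssim s^{-1/2}e^{-cs}\|f\|_{-1}.
\]
\end{proposition}

The proof is in Appendix \ref{app}. Define the symmetric nonnegative form
\[
\cG(f,g)=\int_0^\infty\big\langle\Pi e^{sA}f,\Pi e^{sA}g\big\rangle_{\cH^0}\,ds .
\]
By Proposition \ref{lin},
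\begin{equation}\label{G}
|\cG(f,g)|\lesssim\|f\|_0\|g\|_{-1},\qquad \cG(f,g)=0\ \text{ if }g\in N,\qquad 2\cG(f,Af)=-\|\Pi f\|_0^2,
\end{equation}
the last identity being valid for $f\in\cH^3$. The scalar products with $Q$, $Q'$ and $\Lambda Q$ are continuous on $\cH^0$, and they separate the points of $N$ because $p\ne0$. Thus
\begin{equation}\label{Pi}
\|f\|_0\lesssim\|\Pi f\|_0+|(f,Q)|+|(f,Q')|+|(f,\Lambda Q)| .
\end{equation}

\subsection{Decomposition of the solution}
Let $u_0\in\mathcal B$, and let $[0,t^*)$, with $t^*\le T$, be the largest interval on which $u(t)\in\cT$. Set $Y=\Lambda Q-p^{-1}(P,\Lambda Q)Q$. The matrix of scalar products of $(\Lambda Q,Q')$ with $(Y,Q')$ is diagonal and invertible. By the implicit function theorem in $L^2$, there are $C^1$ functions $\la>0$ and $x$ on $[0,t^*)$, whose values at time $t$ depend continuously on $u(t)$, such that
\[
\eta(t,y)=\la^{1/2}(t)\,u\big(t,\la(t)y+x(t)\big)-Q(y)
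\]
satisfies $(\eta,Y)=(\eta,Q')=0$ and $\|\eta\|_{L^2}\lesssim\alpha^*$. Define
\[
b=p^{-1}(\eta,Q),\qquad \e=\eta-bP .
\]
Then
\begin{equation}\label{ortho}
(\e,Q)=(\e,Q')=(\e,\Lambda Q)=0,\qquad |b|+\sup_{k\in\mathbb Z}\|\e\|_{L^2(k,k+1)}\lesssim\alpha^* .
\end{equation}
At $t=0$, the definition of $\mathcal B$ gives
\begin{equation}\label{init}
|\la(0)-1|+|x(0)|+|b(0)|+\int(1+y_+^3)\eta^2(0)\lesssim\alpha_0 .
\end{equation}
We use the time $s=\int_0^t\la^{-3}$, which ranges over an interval $[0,s^*)$, and the quantities
\begin{gather*}
\mu=\frac{\la_s}\la,\qquad m=\frac{x_s}\la-1,\\
d_0^2=\int\e^2e^{-|y|/4},\qquad d^2=\int\e^2e^{-|y|/8},\qquad D=\int(\e^2+\e_y^2)e^{-|y|/8}.
\end{gather*}
Note that $d_0\le d\lesssim\alpha^*$, whereas $D$ is not assumed to be small.

Conservation of mass and energy gives
\begin{align}
\|\eta\|_{L^2}^2&=M(u_0)-M(Q)-2pb,\label{mass}\\
\|\eta_y\|_{L^2}^2&\le4\la^2E_0+4pb+C(b^2+d^2).\label{energy}
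\end{align}
Indeed, $2\la^2E_0=\|\eta_y\|_{L^2}^2-2pb-\frac13\int[(Q+\eta)^6-Q^6-6Q^5\eta]$, and the last integral is at most $C\int Q^4\eta^2+C\|\eta\|_{L^2}^4\|\eta_y\|_{L^2}^2$.

\subsection{Modulation equations}
With $n(\eta)=(Q+\eta)^5-Q^5-V\eta$, equation \eqref{kdv} reads
\begin{equation}\label{eqeta}
\eta_s=A\eta+\mu\Lambda(Q+\eta)+m(Q+\eta)_y-n(\eta)_y .
\end{equation}
Since $AP=\Lambda Q$, this is equivalent to
\begin{equation}\label{eqeps}
\e_s=A\e+(\mu+b)\Lambda Q+mQ'+\mathcal E,\qquad \mathcal E=-b_sP+\mu\Lambda\eta+m\eta_y-n(\eta)_y .
\end{equation}
On a unit interval $I$ we have $\|\e\|_{L^\infty(I)}^2\lesssim\|\e\|_{L^2(I)}\|\e\|_{H^1(I)}$. With \eqref{ortho}, this gives
\[
\int_I|\e|^q\lesssim\alpha^*\|\e\|_{H^1(I)}^2\quad(3\le q\le6),\qquad \|\e^2\|_{L^2(I)}+\|\e^5\|_{L^2(I)}\lesssim\|\e\|_{H^1(I)}^2.
\]
We sum over $I$, noting that $|n(\eta)|\lesssim b^2+\e^2+|\e|^5$. For $3\le q\le6$ and any weight $\omega>0$ with $|\omega'|\le\omega$, we get
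\begin{equation}\label{sob}
\int\omega|\e|^q\lesssim\alpha^*\int\omega(\e^2+\e_y^2),\qquad \|e^{-|y|/8}n(\eta)\|_{L^2}\lesssim b^2+D .
\end{equation}

\begin{lemma}[Modulation equations]
On $[0,s^*)$,
\begin{equation}\label{mod}
|\mu+b|+|m|\lesssim d_0+b^2+D,\qquad |b_s+2b^2|\lesssim|b|(d+b^2)+D .
\end{equation}
In particular,
\begin{equation}\label{mod2}
|\mu|+|m|\lesssim|b|+d+D,\qquad |b_s|+(|\mu|+|m|)(|b|+d)\lesssim b^2+D .
\end{equation}
\end{lemma}

\begin{proof}
Take the scalar product of \eqref{eqeta} with $Y$ and with $Q'$, and use $A\eta=b\Lambda Q+A\e$. After moving all derivatives onto the test functions, \eqref{sob} gives
\[
|\mu+b|+|m|\lesssim d_0+(|\mu|+|m|)(|b|+d_0)+b^2+D .
\]
The first estimate follows because $|b|+d_0$ is small. The scalar product of \eqref{eqeta} with $Q$ is
\[
pb_s=-\mu b\,(P,\Lambda Q)+(n(\eta),Q').
\]
Here $-\mu b=b^2+O(|b|(d+b^2+D))$, and
$|n(\eta)-10b^2Q^3P^2|\lesssim|b|^3+|b\e|+\e^2+|\e|^5$.
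We conclude by \eqref{flux} and \eqref{sob}.
\end{proof}

\subsection{Kato type identities}
Let $g(x)$ be smooth and bounded together with its derivatives. If $v\in C_tH^1$ solves $v_t+(v_{xx}+v^5)_x=f$ with $f\in C_tL^2$, then
\begin{equation}\label{kato}
\frac d{dt}\int v^2g=-3\int v_x^2g'+\int v^2g'''+\frac53\int v^6g'+2\int fvg .
\end{equation}
If $g'\ge0$, solutions of \eqref{kdv} satisfy, in time integrated form,
\begin{equation}\label{kato2}
\frac d{dt}\int\Big(u_x^2-\frac13u^6\Big)g\le10\int u^4u_x^2g'+\int u_x^2g''' .
\end{equation}
Both follow by regularization and integration by parts. In \eqref{kato2} we dropped the term $-\int[(u_{xx}+u^5)^2+2u_{xx}^2]g'$.

\section{Monotonicity formula}\label{s3}

\subsection{The functionals}
Let $\theta(y)=(1+e^{-y})^{-1}$, so that $|\theta''|,|\theta'''|\le\theta'\le\theta$. Set
\[
\psi_0(y)=\theta(y/8),\qquad \psi_{j+1}(y)=\int_{-\infty}^y\psi_j .
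\]
For a large constant $B$ and $0\le j\le3$, let
\begin{equation}\label{weights}
\tau=e^{-B/8},\qquad \varphi_j(y)=\tau\psi_j(y)+\tau^{-3}\,\theta\Big(\frac{y-B}2\Big).
\end{equation}
These weights are small on the soliton and have a large derivative near $y=B$. More precisely, with constants independent of $B$,
\begin{equation}\label{w1}
\begin{gathered}
|\varphi_j''|\le\tfrac12\varphi_j',\qquad |\varphi_j'''|\le\tfrac14\varphi_j',\qquad \varphi_j+\varphi_j'\lesssim\tau e^{|y|/2},\\
\varphi_j'\gtrsim\tau e^{-|y|/8}\ \text{ on }\RR,\qquad \varphi_j'\gtrsim\tau^{-3}\ \text{ on }[B,B+1].
\end{gathered}
\end{equation}
(The first two bounds pass from $\psi_j$ to $\psi_{j+1}$ by integration.) With constants depending on $B$, we also have
\begin{equation}\label{w2}
\begin{gathered}
\varphi_0'+e^{-y_+/2}(\varphi_j+\varphi_j')\lesssim e^{-|y|/8},\qquad \varphi_{j-1}\lesssim\varphi_j'\quad(j\ge1),\\
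|j\varphi_j-y\varphi_j'|\lesssim j\varphi_j'+(1+|y|)e^{-|y|/8}.
\end{gathered}
\end{equation}
For the last bound, note that $(j\psi_j-y\psi_j')'=(j-1)\psi_{j-1}-y\psi_{j-1}'$. By induction, $|j\psi_j-y\psi_j'|\lesssim(1+y)^{j-1}\lesssim\psi_j'$ for $y\ge0$ and $j\ge1$.

Fix a smooth $\chi_0:\RR\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Let $\chi=\chi_0(\cdot-B)$ and
\[
\zeta=\chi\e,\qquad \cF_j=\cG(\zeta,\zeta)+\int\varphi_j\e^2,\qquad \cD_j=\int\varphi_j'(\e^2+\e_y^2).
\]
Once $B$ is fixed we have $\|\zeta\|_0\lesssim d$, and thus
\begin{equation}\label{compare}
d^2+\int_{y>0}\e^2\lesssim\int\psi_0\e^2\lesssim\cF_0,\qquad D\lesssim\cD_j,\qquad \cF_{j-1}\lesssim\cD_j\quad(j\ge1).
\end{equation}
By \eqref{init}, $\cF_j(0)\lesssim\alpha_0$.

\subsection{Pointwise monotonicity}

\begin{proposition}[Monotonicity formula]\label{mono}
There is a universal $B$ such that, for $\alpha^*$ small enough,
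\begin{equation}\label{lyap}
\frac d{ds}\big(\la^j\cF_j\big)+\frac14\la^j\cD_j\le C\la^jb^4
\end{equation}
holds in time integrated form. For $j=0$ it holds on $[0,s^*)$. For $j=1,2,3$ it holds on any interval $[0,\bar s]$ on which $\|\eta_y\|_{L^2}<\alpha^*$.
\end{proposition}

\begin{proof}
We may assume that $u$ is a Schwartz solution. Indeed, to obtain the inequality between times $t_1<t_2$, approximate $u(t_1)$ in $H^1\cap L^2(x_+^jdx)$, and use continuous dependence and Fatou's lemma. The case $t_1=0$ shows that $\cF_j$ stays finite.

We drop the index of $\varphi_j$. By \eqref{eqeps}, $\la^{-j}(\la^j\cF_j)_s=f_1+f_2$, where
\begin{align*}
f_1&=2\cG(\zeta,\chi W)+2(\varphi\e,W),\qquad W=A\e+(\mu+b)\Lambda Q+mQ',\\
f_2&=2\cG(\zeta,\chi\mathcal E)+2(\varphi\e,\mathcal E)+j\mu\cF_j .
\end{align*}

{\bf Step 1.} The term $f_1$ and the choice of $B$.

In this step the constants do not depend on $B$. By \eqref{ortho}, the three scalar products in \eqref{Pi} for $f=\zeta$ are those of $-(1-\chi)\e$. Hence $\|\zeta\|_0\lesssim\|\Pi\zeta\|_0+\tau d_0$. For $y>B$ we have $e^{-y/4}\le\tau e^{-y/8}\lesssim\varphi'$, and so $d_0^2\lesssim\|\zeta\|_0^2+\cD_j$. For $B$ large, it follows that
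\begin{equation}\label{loc}
\|\zeta\|_0^2+d_0^2\lesssim\|\Pi\zeta\|_0^2+\cD_j .
\end{equation}
Integrating by parts and using \eqref{w1},
\[
2(\varphi\e,A\e)=-\int\big[3\varphi'\e_y^2+(\varphi'-\varphi''')\e^2\big]+\int(V\varphi'-V'\varphi)\e^2\le-\frac34\cD_j+C\tau d_0^2 .
\]
The commutator $A\zeta-\chi A\e=-3(\chi'\e_y)_y+(\chi'-V\chi'-\chi''')\e$ is supported in $[B,B+1]$, so that
\[
\|A\zeta-\chi A\e\|_{-1}\lesssim\tau^{-1}\|\e\|_{H^1(B,B+1)}\lesssim\tau^{1/2}\cD_j^{1/2}.
\]
By \eqref{G}, we deduce
\[
2\cG(\zeta,\chi A\e)\le-\|\Pi\zeta\|_0^2+C\tau^{1/2}\|\zeta\|_0\cD_j^{1/2}.
\]
Finally, for $g=\Lambda Q$ or $g=Q'$, \eqref{G} and \eqref{w1} give
\[
|\cG(\zeta,\chi g)|=|\cG(\zeta,(1-\chi)g)|\lesssim\tau\|\zeta\|_0,\qquad |(\varphi\e,g)|\lesssim\tau d_0 .
\]
Adding these bounds and using \eqref{mod} and \eqref{loc}, we find
\[
f_1\le-\Big(\frac34-C\tau^{1/2}\Big)\big(\|\Pi\zeta\|_0^2+\cD_j\big)+C(\|\zeta\|_0+d_0)(b^2+D).
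\]
We fix $B$ so large that $C\tau^{1/2}\le\frac14$. From now on constants may depend on $B$, and
\[
f_1\le-\tfrac12\cD_j+Cd\,(b^2+D).
\]

{\bf Step 2.} The term $f_2$.

By \eqref{sob} and \eqref{mod2},
\[
\|\chi\mathcal E\|_{-1}\lesssim|b_s|+(|\mu|+|m|)(|b|+d)+\|e^{-|y|/8}n(\eta)\|_{L^2}\lesssim b^2+D,
\]
and so $|\cG(\zeta,\chi\mathcal E)|\lesssim d(b^2+D)$. In $(\varphi\e,\mathcal E)$ we split
\[
\mathcal E=\big[-b_sP+\mu b\Lambda P+mbP'\big]-n(\eta)_y+\big[\mu\Lambda\e+m\e_y\big].
\]
The first bracket is $O((b^2+D)e^{-y_+/2})$. By \eqref{w2}, it contributes $O(d(b^2+D))$.

Next, expand $n(bP+\e)=\sum_{i=0}^5r_i\e^i$. We have $r_5=1$, and $|r_i|+|r_i'|\lesssim|b|^{(2-i)_+}e^{-y_+/2}$ for $i\le4$. By \eqref{w2} and \eqref{sob},
\[
-2(\varphi\e,n(\eta)_y)=\sum_{i=0}^5\frac2{i+1}\int(ir_i\varphi'-r_i'\varphi)\,\e^{i+1}=O(b^2d+\alpha^*\cD_j).
\]

The second bracket, together with $j\mu\cF_j$, contributes
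\[
\mu\int(j\varphi-y\varphi')\e^2-m\int\varphi'\e^2+j\mu\,\cG(\zeta,\zeta).
\]
By \eqref{w2}, this is at most
\[
C(|\mu|+|m|)\Big(j\cD_j+\int(1+|y|)e^{-|y|/8}\e^2\Big).
\]
If $j\ge1$, the assumption on $\eta_y$ and \eqref{mod2} give $|\mu|+|m|\lesssim\alpha^*$, so the first part is $O(\alpha^*\cD_j)$. By H\"older's inequality and \eqref{ortho},
\[
\int(1+|y|)e^{-|y|/8}\e^2\le d^{3/2}\Big(\int(1+|y|)^4e^{-|y|/8}\e^2\Big)^{1/4}\lesssim\sqrt{\alpha^*}\,d^{3/2}.
\]
Moreover $(|b|+d+D)d^{3/2}\lesssim b^4+D$ by Young's inequality. Altogether,
\[
f_1+f_2\le-\tfrac12\cD_j+Cb^2d+C\sqrt{\alpha^*}\,(\cD_j+b^4).
\]
Since $d^2\lesssim\cD_j$, this proves \eqref{lyap} for $\alpha^*$ small.
\end{proof}

\section{Rigidity near the soliton. Proof of Theorem \ref{th2}}\label{s4}

\subsection{Exit case}
By \eqref{mod}, $b_s\le-\frac32b^2+CD$. Together with \eqref{lyap} for $j=0$, this shows that for a large universal $K$ and small $\alpha^*$, the continuous function
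\[
\beta=b+K\cF_0
\]
satisfies, in integrated form,
\begin{equation}\label{beta}
\beta_s\le-b^2-D\quad\text{on }[0,s^*).
\end{equation}
If $E_0\le0$ and $b<0$, then \eqref{energy} gives $|b|\lesssim d^2\lesssim\cF_0$. We may therefore also choose $K$ so that
\begin{equation}\label{negE}
E_0\le0\quad\Longrightarrow\quad\beta\ge0\ \text{ on }[0,s^*).
\end{equation}
Let $s_1=\sup\{s\in[0,s^*):\beta(s)\ge0\}$, with $s_1=0$ if $\beta(0)<0$. Then $\beta\ge0$ on $[0,s_1)$.

\begin{lemma}[Exit criterion]\label{exit}
On $[0,s_1)$,
\begin{equation}\label{small}
|b|+\cF_0+\|\eta\|_{L^2}^2+\int_0^s(b^2+D)\lesssim\alpha_0 .
\end{equation}
The case {\rm (Exit)} occurs if and only if $\beta$ takes a negative value. Otherwise, $t^*=T$ and $s_1=s^*=\infty$.
\end{lemma}

\begin{proof}
For $s<s_1$, \eqref{beta} gives $\int_0^s(b^2+D)\le\beta(0)\lesssim\alpha_0$. Then $\cF_0\lesssim\alpha_0$ by \eqref{lyap}. Since $-K\cF_0\le b\le\beta(0)$, \eqref{small} follows from \eqref{mass}.

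If $\beta\ge0$ on $[0,s^*)$, then $\|\eta\|_{L^2}\le\alpha^*/2$ on $[0,t^*)$, so that $t^*=T$.

Next, $t^*=T$ implies $s^*=\infty$. Indeed, if $s^*<\infty$, then $D$ is integrable by \eqref{lyap}, and so is $\mu$ by \eqref{mod2}. Thus $\la$ and $1/\la$ are bounded. Then $t^*<\infty$, and $u$ is bounded in $H^1$ on $[0,t^*)$ by \eqref{energy}. Hence $t^*<T$.

Finally, suppose that $\beta(\sigma)<0$. For $s\ge\sigma$ we have $b\le\beta\le\beta(\sigma)$, and so $\beta_s\le-\beta(\sigma)^2$. As $\beta\ge b\ge-1$, we get $s^*<\infty$, and therefore $t^*<T$.
\end{proof}

\subsection{Decay of the radiation}
Set
\[
X=1+\int_0^s\la,\qquad Z=\frac1{\la^2},\qquad h=\frac b{\la^2},\qquad \Gamma=d+b^2+D .
\]
We have $h_s=(b_s+2b^2)Z-2(\mu+b)h$ and $Z_s=2h-2(\mu+b)Z$. By \eqref{mod},
\begin{equation}\label{ode}
|h_s|\lesssim\Gamma|h|+DZ,\qquad (e^{2I}Z)_s=2e^{2I}h,
\end{equation}
where $I=\int_0^s(\mu+b)$ satisfies $|I_s|\lesssim\Gamma$.

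\begin{lemma}[Decay]\label{decay}
On $[0,s_1)$ we have $\|\eta_y\|_{L^2}^2\lesssim\alpha_0$, $X\ge(1+s)^{1/2}$, and
\begin{gather}
\tfrac12(1+s)^{-1/2}\le\la\le2,\qquad K\cF_0\le(1+s)^{-1},\label{boot}\\
X^{5/2}\cF_0+\int_0^sX^{5/2}D\lesssim\alpha_0^{1/2},\qquad \int_0^s\Gamma\lesssim\alpha_0^{1/4}.\label{dec}
\end{gather}
Moreover, for $0\le\sigma\le s<s_1$ there is $\kappa\in[\frac12,2]$ such that
\begin{equation}\label{rigid}
|h(s)-\kappa h(\sigma)|\lesssim\int_\sigma^sDZ\lesssim\alpha_0^{1/2}(1+\sigma)^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
The inequalities \eqref{boot} are strict at $s=0$. We assume them on an interval $[0,\bar s]\subset[0,s_1)$, prove the other claims there, and show that \eqref{boot} stays strict. The lemma then follows by continuity.

By \eqref{boot}, $(1+s)^{1/2}\le X\le2(1+s)$. By \eqref{energy}, \eqref{small} and $|E_0|\lesssim\alpha_0$, we have $\|\eta_y\|_{L^2}^2\lesssim\alpha_0$. So \eqref{lyap} holds for all $j\le3$.

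{\bf Step 1.} Decay of $b$.

Wherever $\beta\ge3/(1+s)$, \eqref{boot} gives $b\ge2/(1+s)$, and hence $\beta_s\le-4/(1+s)^2$. Thus $\beta-3/(1+s)$ decreases on any interval where it is nonnegative. It is negative at $s=0$, so it never becomes positive. Since $-K\cF_0\le b\le\beta$, we obtain $|b|\lesssim\min(\alpha_0,(1+s)^{-1})$. Therefore
\begin{equation}\label{source}
\int_0^{\bar s}X^{5/2}b^4\lesssim\alpha_0^{1/2}.
\end{equation}

{\bf Step 2.} Decay of $\e$.

Let $H_j=X^{5/2-j}\la^j\cF_j$ and $G_j=X^{5/2-j}\la^j\cD_j$. Since $X_s=\la\le2X$, \eqref{lyap} gives
\[
(H_j)_s+\tfrac14G_j\le\big(\tfrac52-j\big)X^{3/2-j}\la^{j+1}\cF_j+CX^{5/2}b^4 .
\]
The first term on the right is nonpositive for $j=3$. For $j\le2$ it is at most $C_1G_{j+1}$ by \eqref{compare}, with $C_1$ universal. Multiplying by $(4C_1)^j$ and summing, we get
\[
\frac d{ds}\sum_{j=0}^3(4C_1)^jH_j+\tfrac14G_0\lesssim X^{5/2}b^4 .
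\]
With \eqref{source} and $\cF_j(0)\lesssim\alpha_0$, this is the first bound in \eqref{dec}. The second follows from \eqref{small} and
\[
\int_0^sd\le\Big(\int_0^sX^{5/2}D\Big)^{1/2}\Big(\int_0^\infty(1+\sigma)^{-5/4}d\sigma\Big)^{1/2}.
\]

{\bf Step 3.} The parameters.

Since $Z\le4(1+s)\le4(1+s)^{-1/4}X^{5/2}$, \eqref{dec} gives the second inequality in \eqref{rigid}. By \eqref{ode}, $h_s=ah+O(DZ)$ with $\int|a|\lesssim\alpha_0^{1/4}$, and the first inequality follows by variation of constants.

In particular $|h|\lesssim\alpha_0^{1/2}$. As $|I|\lesssim\alpha_0^{1/4}$, \eqref{ode} yields $Z\le2(1+s)$. Next, $\cF_0\lesssim\alpha_0^{1/2}(1+s)^{-5/4}$ by \eqref{dec}. Finally $\mu\le-b+C\Gamma\le K\cF_0+C\Gamma$, and the right-hand side has integral $O(\alpha_0^{1/4})$, so that $\la\le\frac32$. All three inequalities in \eqref{boot} are therefore strict.
\end{proof}

For the rest of this section, assume that (Exit) does not occur. Then $s_1=\infty$ and $T=\int_0^\infty\la^3ds$. By \eqref{ode} and Lemma \ref{decay}, $h_s$ and $I_s$ are integrable. Hence $h$ and $I$ converge, and
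\begin{equation}\label{limit}
\ell_0:=\lim_{s\to\infty}\frac b{\la^2}=\lim_{s\to\infty}\frac{Z}{2s}\ \ge0 .
\end{equation}
Since $x_s=\la(1+m)$ and $|m|\lesssim\Gamma$, we also have
\begin{equation}\label{xX}
x=X+O(1).
\end{equation}

\subsection{Soliton case}
Assume $\ell_0=0$. We show that (Soliton) holds.

\emph{Convergence of the parameters.} Letting $s\to\infty$ in \eqref{rigid} gives $|h(\sigma)|\lesssim\int_\sigma^\infty DZ$. For $\nu>0$, the number $M_\nu=\sup_sZ(s)/(1+\nu s)$ is finite by \eqref{boot}. We use \eqref{ode}, Fubini's theorem and the inequality $\min(s,\sigma)(1+\nu\sigma)\le\sigma(1+\nu s)$ to get
\[
Z(s)\lesssim1+\int_0^\infty\min(s,\sigma)\,D(\sigma)Z(\sigma)\,d\sigma\le1+M_\nu(1+\nu s)\int_0^\infty\sigma D(\sigma)\,d\sigma .
\]
Thus $M_\nu\lesssim1+\alpha_0^{1/2}M_\nu$, and letting $\nu\to0$ gives $Z\lesssim1$. Then $\int_0^\infty|h|\lesssim\int_0^\infty\sigma D\,d\sigma\lesssim\alpha_0^{1/2}$. By \eqref{ode}, $\la=1+O(\alpha_0^{1/4})$ at all times, and $\la$ has a limit $\la_\infty$.

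It follows that $T=\infty$, $t\sim\la_\infty^3s$, and $x(t)\sim t/\la_\infty^2$ by \eqref{xX}. Since now $X\gtrsim1+s$, \eqref{dec} and the bound on $h$ give
\begin{equation}\label{fast}
|b|+\cF_0\lesssim(1+t)^{-5/2}.
\end{equation}

\emph{Convergence in $H^1_{\rm loc}$.} As $\theta(\la y)\lesssim\psi_0(y)$, \eqref{fast} implies $\int\eta^2\theta(\la y)\,dy\to0$. It remains to prove that
\[
k(t)=\la^{-2}\int\eta_y^2\,\theta(\la y)\,dy\to0 .
\]
We have $k\lesssim\cD_1+b^2$, so $k$ is integrable in time by \eqref{lyap}. Let
\[
J(t)=\int\Big(u_x^2-\frac13u^6\Big)\theta(x-x(t))\,dx .
\]
Since $\|u\|_{H^1}$ and $x_t$ are bounded, \eqref{kato2} shows that $J(t)\le J(t')+C(t-t')$ for $t'\le t$. Moreover,
\[
J-k=\la^{-2}\int\Big[(Q')^2+2Q'\eta_y-\frac13(Q+\eta)^6\Big]\theta(\la y)\,dy
\]
has a limit, because $\eta$ is bounded in $H^1$ and $\int\eta^2\theta(\la y)\to0$. Averaging over $t'\in[t-\nu,t]$ for fixed $\nu>0$, we obtain
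\[
k(t)\le\frac1\nu\int_{t-\nu}^tk+C\nu+o(1)=C\nu+o(1)\quad\text{as }t\to\infty .
\]
Since $\nu$ is arbitrary, $k\to0$.

\subsection{Blow up case}
Assume $\ell_0>0$. By \eqref{limit}, $\la\sim(2\ell_0s)^{-1/2}$. Hence $T<\infty$, so that \eqref{BU} holds, and
\[
T-t=\int_s^\infty\la^3\sim\frac\la{\ell_0},\qquad x\sim X\sim\frac1{\ell_0\la}.
\]
From \eqref{limit}, \eqref{dec}, \eqref{energy} and \eqref{mod} we obtain in turn, as $t\to T$,
\begin{equation}\label{bu}
b\sim\ell_0\la^2\sim\frac1{\ell_0x^2},\qquad \cF_0=O(\la^{5/2}),\qquad \|\eta_y\|_{L^2}=O(\la),\qquad \la^2x_t\to1 .
\end{equation}
As $\|u_x\|_{L^2}=\la^{-1}\|Q'+\eta_y\|_{L^2}$, this proves \eqref{rates}.

We have obtained the trichotomy of Theorem \ref{th2}, and \eqref{BU} holds exactly when there is no exit and $\ell_0>0$. The statements on $u^*$ are proved in Section \ref{s6}.

\begin{proof}[Proof of Theorem \ref{th1} (iii)]
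By \eqref{rigid}, every solution with data in $\mathcal B$ satisfies
\[
h(s)\ge\tfrac12h(\sigma)-(1+\sigma)^{-1/4}\quad\text{if }h(\sigma)>0\text{ and }\sigma\le s<s_1 .
\]
Let $u$ satisfy \eqref{BU}, and let $\ell=\ell_0(u_0)>0$. Choose $t_0<T$ such that, with $\sigma=s(t_0)$,
\[
h(\sigma)>\ell/2,\qquad (1+\sigma)^{-1/4}<\ell/8 .
\]
Let $v_0\in\mathcal B$ be close to $u_0$ in $H^1$. The solution $v$ stays in $\cT$ on $[0,t_0]$, and its own parameters satisfy these two inequalities at $t_0$.

For $v$ we have $\beta(\sigma)\ge b(\sigma)>0$. Hence $\sigma<s_1$, and $h\ge\ell/8$ on $[\sigma,s_1)$. If $s_1<s^*$, we would get $0=\beta(s_1)\ge b(s_1)>0$. So $v$ does not exit, and $\ell_0(v_0)\ge\ell/8>0$.
\end{proof}

\section{Blow up for $E_0\le0$}\label{s5}

We prove Theorem \ref{th1} (i). Let $E_0\le0$. By \eqref{negE} and Lemma \ref{exit}, (Exit) does not occur. We assume that (Soliton) holds and show that $u_0$ is a soliton. Here and in the next section,
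\[
\ut(t)=u(t)-Q_{\la(t),x(t)} .
\]
Since $E_0\le0$, \eqref{energy} and \eqref{fast} give bounds on the whole line:
\begin{equation}\label{glob}
\|\ut_x\|_{L^2}^2\lesssim(1+t)^{-5/2},\qquad \|\ut\|_{L^\infty}^2\lesssim\|\ut\|_{L^2}\|\ut_x\|_{L^2}\lesssim(1+t)^{-5/4}.
\end{equation}
The soliton is exponentially small in $H^1(-\infty,0)$ as $t\to\infty$. Thus $u$ obeys the same bounds on $x<0$.

Let $R>1$ and $g(x)=\chi_0(2+x/R)$, which equals $1$ for $x\le-2R$ and $0$ for $x\ge-R$. By \eqref{kato},
\[
\Big|\frac d{dt}\int u^2g\Big|\lesssim\frac1R\int_{x<0}(u_x^2+u^6)+\frac1{R^2}\|u\|_{L^\infty(x<0)}^2\lesssim\frac1R(1+t)^{-5/4}.
\]
Hence $\int_{x<-2R}u^2(t)\le\int_{x<-R}u_0^2+C/R$ for all $t$. On the other hand, by \eqref{glob}, \eqref{compare} and \eqref{fast},
\[
\int_{x>-2R}\ut^2\lesssim(R+t)(1+t)^{-5/4}+\cF_0+b^2\to0\quad\text{as }t\to\infty .
\]
Letting $t\to\infty$ and then $R\to\infty$, we find $\|\ut(t)\|_{L^2}\to0$. Thus $M(u_0)=M(Q)$. By \eqref{var}, and since $u_0$ is close to $Q$, $u_0$ is a soliton. \qed

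\section{Sharp description of the residue}\label{s6}

We assume \eqref{BU} and prove \eqref{conv}, \eqref{tail} and \eqref{shelf}. This will complete the proofs of Theorems \ref{th1} and \ref{th2}.

By \eqref{bu}, $\ut$ is bounded in $H^1$, and $x(t)$ increases to $+\infty$ near $T$. For $R$ large, define $t_R$ by $x(t_R)=R/2$. By \eqref{rates}, \eqref{bu} and \eqref{compare},
\begin{equation}\label{tR}
T-t_R\lesssim\frac1R,\qquad \la\lesssim\frac1R\ \text{ on }[t_R,T),\qquad \int_{x>R/2}\ut^2(t_R)\lesssim R^{-5/2}.
\end{equation}

{\bf Step 1.} Convergence on left half-lines.

Let $g=\chi_0(\cdot-R)$. The solution is bounded in $H^1(-\infty,R+2)$. So $gu$ is bounded in $H^1$ and, by \eqref{kdv}, $(gu)_t$ is bounded in $H^{-2}$. By interpolation, $gu(t)$ is Cauchy in $L^2$ as $t\to T$. Hence there is $u^*$ such that $\ut(t)\to u^*$ in $L^2(-\infty,R)$ for every $R$. The $H^1$ bound on $\ut$ gives $u^*\in H^1$.

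\smallskip
{\bf Step 2.} Upper bound.

With $y=(x-x(t))/\la$, the function $\ut$ solves
\[
\ut_t+(\ut_{xx}+\ut^5)_x=\la^{-7/2}S(y),\qquad S=\mu\Lambda Q+mQ'-\big[(Q+\eta)^5-Q^5-\eta^5\big]_y .
\]
By \eqref{kato} with $g=1$ and \eqref{mass}, $(S,\eta)=-pb_s$. Since $\eta$ is bounded, \eqref{mod2} gives $\int|yS\eta|\,dy\lesssim b^2+D$.

Fix $\nu\in(0,\frac12)$. Let $g(x)=g_1(x/R)$, where $g_1$ is smooth, nondecreasing, equal to $0$ on $(-\infty,1-\nu]$ and to $1$ on $[1,\infty)$. In the source term of \eqref{kato}, write $g(x(t)+\la y)=g(x(t))+O(\la|y|/R)$. With constants depending on $\nu$, we get
\[
\frac d{dt}\int\ut^2g\le-2p\,g(x(t))\,b_t+\frac CR\int_{x>R/2}\ut^2+\frac{C}{R\la^2}(b^2+D).
\]
We integrate from $t_R$ to $t$. By \eqref{tR} and \eqref{small}, the last term contributes at most
\[
\frac C{R^2}\int_{s(t_R)}^\infty(b^2+D)\,ds=o(R^{-2}).
\]
In the first term we integrate by parts. Since $b>0$ and $g(x(t_R))=0$, its contribution is at most
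\[
2p\int_{t_R}^Tb\,g'(x(t))\,x_t\,dt\le\frac{2p+o(1)}{\ell_0(1-\nu)^2R^2},
\]
by \eqref{bu}. Therefore $\Omega(R)=\sup_{t_R\le t<T}\int_{x>R}\ut^2(t)$ satisfies
\[
\Omega(R)\le\frac{2p+o(1)}{\ell_0(1-\nu)^2R^2}+\frac C{R^2}\,\Omega(R/2).
\]
As $\Omega$ is bounded, we first deduce $\Omega(R)\to0$. Together with Step 1, this proves \eqref{conv}. The last term is then $o(R^{-2})$. Letting $\nu\to0$ and using \eqref{flux}, we obtain
\begin{equation}\label{upper}
\limsup_{R\to\infty}R^2\int_{x>R}(u^*)^2\le\frac{2p}{\ell_0}=\frac{\|Q\|_{L^1}^2}{8\ell_0}.
\end{equation}

{\bf Step 3.} Lower bound.

Let $f\in C_c^\infty(1,\infty)$ and $g(x)=f(x/R)$. By \eqref{kdv},
\[
\int u^*g=\int u(t_R)g+\int_{t_R}^T\!\!\int ug'''+\int_{t_R}^T\!\!\int u^5g' .
\]
By \eqref{tR} and the Cauchy--Schwarz inequality, the first two terms are $O(R^{-3/4})$ and $O(R^{-7/2})$. For the third one, \eqref{bu} gives
\[
\|(Q+\eta)^5-Q^5\|_{L^1}\lesssim|b|+d+\|\eta\|_{L^\infty}^3\lesssim\la .
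\]
Since $\int Q^5=\int Q$, it follows that
\[
\int u^5g'=\la^{-3/2}\Big(\|Q\|_{L^1}\,g'(x(t))+O(\la/R)\Big).
\]
The error has time integral $O(R^{-3/2})$. In the main term we use $x=x(t)$ as the variable, with $dt\sim\la^2dx$ and $\la\sim1/(\ell_0x)$. This gives
\begin{align*}
\int u^*g&=\|Q\|_{L^1}\int\frac{g'(x)}{\sqrt{\ell_0x}}\,dx+o(R^{-1/2})\\
&=R^{-1/2}\Big(\frac{\|Q\|_{L^1}}{2\sqrt{\ell_0}}\int x^{-3/2}f(x)\,dx+o(1)\Big).
\end{align*}
So \eqref{shelf} holds in the sense of distributions. By \eqref{upper}, it holds weakly in $L^2(1,\infty)$. The squared norm of the limit is $\|Q\|_{L^1}^2/(8\ell_0)$, which is the bound in \eqref{upper}. The convergence is therefore strong. This proves \eqref{shelf} and \eqref{tail}, and in particular $u^*\ne0$. \qed

\appendix

\section{Proof of Proposition \ref{lin}}\label{app}

Step 1 follows the framework of \cite{PW}. The virial identity in Step 2 is Martel's \cite{Martel}. Its combination with the conservation of the linearized energy is in the spirit of \cite{KM}. We set $N_0=\operatorname{span}(Q',\Lambda Q)$.

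\smallskip
{\bf Step 1.} Reduction to finitely many modes.

Let $A_0=-\partial_y^3+\partial_y$ and $a=\frac18$. The operator $e^{ay}A_0e^{-ay}$ is a Fourier multiplier whose symbol has real part $-3a\xi^2-a(1-a^2)$. So $e^{sA_0}$ has norm at most $e^{-a(1-a^2)s}$ on $\cH^k$, and norm $O(s^{-1/2})$ from $\cH^{k-1}$ to $\cH^k$. Iterating Duhamel's formula
\begin{equation}\label{duh}
e^{sA}f=e^{sA_0}f-\int_0^se^{(s-\sigma)A_0}\big(Ve^{\sigma A}f\big)_y\,d\sigma
\end{equation}
defines the semigroup $e^{sA}$ on each $\cH^k$, and gives
\begin{equation}\label{smooth}
\|e^{sA}f\|_k\lesssim s^{-1/2}\|f\|_{k-1}\quad\text{for }0<s\le1 .
\end{equation}
For $0<\sigma\le1$, the map $f\mapsto(Ve^{\sigma A}f)_y$ has norm $O(\sigma^{-1/2})$ on $\cH^0$. It is compact, because $e^{\sigma A}$ maps $\cH^0$ to $\cH^2$ and $V$ decays. By dominated convergence, $e^A-e^{A_0}$ sends weakly null sequences to null sequences. Thus $e^A$ is the sum of a compact operator and an operator of norm less than $1$.

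We now use the structure theorem for quasi-compact semigroups \cite[Section V.3]{EN}. It states that if a strongly continuous semigroup has this property at some positive time, then the (complexified) space is a direct sum $E_+\oplus E_-$ of closed invariant subspaces such that:
\begin{itemize}
\item $E_+$ is finite dimensional, and the generator has its spectrum on $E_+$ in $\{\operatorname{Re}z\ge0\}$;
\item the semigroup decays exponentially in norm on $E_-$.
\end{itemize}
Let $\Pi$ be the projection onto $E_-$ along $E_+$. In view of \eqref{smooth}, it only remains to prove that $E_+=N$. Orbits in $N$ are polynomial in $s$, so their $E_-$ components vanish and $N\subset E_+$. Also $E_+=e^AE_+\subset\cH^3$ by \eqref{smooth}.

\smallskip
{\bf Step 2.} Virial estimate.

Let $w=-Q'/Q=\tanh2y$, and define
\[
q(f)=\big\|Q^2\big((Lf)_y+wLf\big)\big\|_{L^2}.
\]
This is a continuous seminorm on $\cH^3$. It vanishes exactly when $Lf$ is a multiple of $Q$. This means $f\in N_0$, since solutions of $Lf=0$ other than multiples of $Q'$ grow at $+\infty$.

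Let $f_0\in C_c^\infty$ be real with $(f_0,Q)=0$, and let $f(s)=e^{sA}f_0$. We claim that
\begin{equation}\label{vir}
\int_0^\infty q(f(s))^2\,ds<\infty .
\end{equation}
The function $Vf(s)$ is continuous in $s$ with values in every unweighted space $H^k$. By \eqref{duh}, so is $f(s)$, which justifies the computations below.

The function $v=Lf$ solves $v_s=Lv_y$, and hence
\[
\frac d{ds}\int wv^2=-3\int w'v_y^2+\int\big(w'''-w'+(wV)'\big)v^2 .
\]
From $w'=2(1-w^2)=\frac23Q^4$ and $V=15(1-w^2)$, we compute
\[
w'''-w'+(wV)'=(6-21w^2)w'=3(ww')'-3w^2w' .
\]
Therefore
\[
\frac d{ds}\int wv^2=-3\int w'(v_y+wv)^2=-2q(f)^2 ,
\]
and it suffices to show that $\int wv^2$ is bounded.

Since $(\Lambda Q,Q^3)=\frac14\int Q^4\ne0$, each $g\in H^1$ has a unique representative $\tilde g$ modulo $N_0$ which is orthogonal to $Q^3$ and $Q'$. If $(g,Q)=0$, then $L\Lambda Q=-2Q$ and \eqref{coer} give
\[
(Lg,g)=(L\tilde g,\tilde g)\gtrsim\|\tilde g\|_{H^1}^2 .
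\]
The flow $g_s=Ag$ conserves $(g,Q)$ and $(Lg,g)$. Both $f$ and $Af$ solve this equation and are orthogonal to $Q$. So $\tilde f(s)$ is bounded in $H^1$, and $Af(s)$ is bounded in $H^1$ modulo $N_0$.

As $AN_0\subset N_0$, the function $A\tilde f(s)$ is also bounded in $H^1$ modulo $N_0$. It is bounded in $H^{-2}$ and $N_0$ is finite dimensional, so it is bounded in $H^1$. Hence $\tilde f(s)$ is bounded in $H^3$. Finally, $v-L\tilde f$ is a multiple of $Q$, and $wQ=-Q'$ is orthogonal to $Q$ and to $L\tilde f$. Thus $\int wv^2=\int w(L\tilde f)^2$ is bounded, and \eqref{vir} follows.

\smallskip
{\bf Step 3.} Conclusion.

Let $f_0$ be as in Step 2, and let $f_+=(1-\Pi)f_0$. By \eqref{smooth}, $q(e^{sA}\Pi f_0)$ decays exponentially. By \eqref{vir}, $q(e^{sA}f_+)$ is then square integrable on $(1,\infty)$.

Now $q$ is a norm on the finite dimensional space $E_+/N_0$, on which $A$ has no eigenvalue with negative real part. No nonzero orbit in this space is square integrable, so $f_+\in N_0$.

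By density, $1-\Pi$ maps the hyperplane $\{f\in\cH^0:(f,Q)=0\}$ into $N_0$. This hyperplane and $P\in E_+$ span $\cH^0$. Therefore $E_+=N$. \qed

\end{document}
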